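\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{oq}{Open Question}

\newcommand{\ED}{\operatorname{ED}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}

\title{Preprocessing Still Helps:\\
$(1+\eps)$-Approximate Edit Distance in Sub-$k^2$ Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings of length at most $n$ are preprocessed separately, and a query
asks for their edit distance $k$. It is known that $k$ can be found exactly
in $\tO(k^2)$ query time, and within a factor $1+\eps$ in $n^{1+o(1)}$ time.
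No constant-factor approximation was known to be polynomially faster than
both.

For all fixed $\eps,\eta>0$, with $O(n^{1+\eta})$ preprocessing time, we
obtain:
\begin{description}
\item[A general reduction] Any $\alpha$-approximation for edit distance that
takes $O(N^\gamma)$ time on inputs of length $N$ yields an
$(\alpha+\eps)$-approximation with query time $O(k^{(4+\gamma)/3}n^\eta)$.
\item[An approximation scheme] Combined with the recent almost-linear
approximation scheme, the reduction gives a $(1+\eps)$-approximation with
query time $O(\min\{k^{5/3},n\}\cdot n^\eta)$.
\end{description}
\end{abstract}

\section{Introduction}

The edit distance $\ED(X,Y)$ is the least number of insertions, deletions and
substitutions that turn $X$ into $Y$. When each string in a collection takes
part in many comparisons, it pays to prepare the strings in advance.
Goldenberg, Rubinstein and Saha~\cite{GRS20} formalized this as the
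\emph{preprocessing model}. Each string is processed on its own, with a shared
hash function, and the query algorithm has access to both results.

For strings of length $n$ at distance $k$, they gave an exact algorithm with
$\tO(n)$ preprocessing and $\tO(k^2)$ query time. They also gave a
$(7+o(1))$-approximation with $\tO(n^2)$ preprocessing and $n^{1.5+o(1)}$
query time, and asked whether approximation allows a query time truly below
$k^2$.

Two later results frame this question. Bringmann, Cassis, Fischer and
Nakos~\cite{BCFN22} reached query time $kn^{o(1)}$, but with approximation
factor $n^{o(1)}$, and left constant factors open. A recent preprint of
OpenAI~\cite{Ope26} gives a $(1+\eps)$-approximation in $n^{1+o(1)}$ time with
no preprocessing, which supersedes the $(7+o(1))$-approximation. To our
knowledge, the best query time for any constant factor has thus been
$\min\{k^2,n\}$, up to $n^{o(1)}$ factors. We improve this bound polynomially,
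already for factor $1+\eps$.

\subsection*{Contributions.}

We work on the word RAM with polynomially bounded integer alphabets. An
$\alpha$-approximation returns a number between $\ED(X,Y)$ and
$\alpha\ED(X,Y)$.

\begin{theorem}[Reduction]\label{thm:main}
Fix $\alpha\ge1$, $\gamma\in[1,2]$ and $\eps,\eta>0$. Suppose that edit
distance on strings of total length $N$ has an $\alpha$-approximation with
expected time $O(N^\gamma)$ and success probability $2/3$. Then strings $X,Y$
of length at most $n$ can be preprocessed separately in $O(n^{1+\eta})$ time
so that, with high probability, a query returns an
$(\alpha+\eps)$-approximation of $k=\ED(X,Y)$ in time
$O((k+1)^{(4+\gamma)/3}\,n^\eta)$. Neither phase is given $k$.
\end{theorem}

The main theorem of~\cite{Ope26} states that for every fixed rational
$\eps\in(0,1)$ there is a $(1+\eps)$-approximation with expected time
$N^{1+o(1)}$ and success probability $2/3$. This gives our main result.

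\begin{corollary}[Approximation scheme]\label{cor:main}
For all fixed $\eps,\eta>0$, after $O(n^{1+\eta})$ preprocessing, edit
distance can be $(1+\eps)$-approximated with high probability in query time
$O(\min\{(k+1)^{5/3},n\}\cdot n^\eta)$.
\end{corollary}

Theorem~\ref{thm:main} itself does not depend on~\cite{Ope26}. With the
$O_\eta(1)$-approximation in $O(N^{1+\eta})$ time of Andoni and
Nosatzki~\cite{AN20}, it gives a constant factor in query time
$O(k^{5/3}n^\eta)$. With the $(3+\eps)$-approximation in $N^{1.6+o(1)}$ time
of~\cite{GRS20}, it gives factor $3+\eps$ in query time
$O(k^{28/15}n^\eta)$.\footnote{An algorithm for strings of equal length
suffices, since $\ED(UZV,VZU)=2\ED(U,V)$ when $Z$ consists of $2|UV|+1$
distinct new symbols.}

\subsection*{More context on our results}

\begin{table}[ht]
\centering
\caption{Edit distance when both strings may be preprocessed.}
\begin{tabular}{|l|l|l|l|}
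\hline
Source & Factor & Preprocessing & Query time\\ \hline
\cite{OR07} & $n^{o(1)}$ & $\tO(n^2)$ & $O(\log n)$\\ \hline
\cite{BCFN22} & $n^{o(1)}$ & $n^{1+o(1)}$ & $kn^{o(1)}$\\ \hline
\cite{AN20} & $O_\eta(1)$ & none & $O(n^{1+\eta})$\\ \hline
\cite{GRS20} & $7+o(1)$ & $\tO(n^2)$ & $n^{1.5+o(1)}$\\ \hline
\cite{GRS20} & exact & $\tO(n)$ & $\tO(k^2)$\\ \hline
\cite{MR26} & $1+\eps$ & none & $n^2/2^{\log^{\Omega(1)}n}$\\ \hline
\cite{Ope26} & $1+\eps$ & none & $n^{1+o(1)}$\\ \hline
{\bf This paper} & $1+\eps$ & $O(n^{1+\eta})$ &
$O(\min\{k^{5/3},n\}\,n^\eta)$\\ \hline
\end{tabular}
\end{table}

\paragraph{Range of the improvement}
The saving is polynomial whenever $k=n^\kappa$ with $0<\kappa<3/5$. For
example, at $k=\sqrt n$ the query time drops from about $n$ to about
$n^{5/6}$. For $k\ge n^{3/5}$ we do not improve on~\cite{Ope26}. Under SETH,
exact queries need time $k^{2-o(1)}$ even after polynomial
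preprocessing~\cite{GRS20}, so approximation is necessary for such a saving.

\paragraph{Techniques}
Several ingredients have precedents. Running the algorithm of Landau and
Vishkin~\cite{LV88} on a coarse grid of diagonals appears
in~\cite{GKS19,BCR20}. Comparing a string with its own shifts during
preprocessing appears in~\cite{BCFN22}. The observation that two different
cheap alignments force a string to resemble itself underlies the self-edit
distance of~\cite{CKW23,GK25}. Section~\ref{sec:pattern} is an additive-error
variant of the analysis of approximate pattern matching
in~\cite{CH02,CKW20,CKW22}. Our main new step is to combine self-alignments
at two scales (Lemma~\ref{lem:rep}), which shows that the subproblems too long
for the assumed algorithm fall into few approximate classes.

\subsection{Open problems}

Our reduction treats the assumed algorithm as a black box. Adapting the
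internals of~\cite{Ope26} might give more.

\begin{oq}
Is factor $1+\eps$ achievable in query time $kn^{o(1)}$ after almost-linear
preprocessing?
\end{oq}

The overhead $n^\eta$ makes our bound uninformative for subpolynomial $k$.

\begin{oq}
Can it be replaced by $k^\eta\operatorname{polylog}n$?
\end{oq}

\section{High Level Description and Basic Tools}\label{sec:tools}

\subsection{High Level Description of the Algorithm}

Take $\gamma\approx1$, $L=k^{1/3}$ and $E=k^{2/3}$. Informally, a string is
$c$-periodic if it is within distance $c$ of its own shift by somewhat more
than $c$ positions.

An instance of distance $k$ reduces to periodic instances whose scales $c$ sum
to about $k$ (Section~\ref{sec:split}). So we may assume that both strings are
$k$-periodic. We reduce such an instance to $L^2$ instances of distance $E$,
and these in turn to periodic instances whose scales $c\lesssim E$ sum to
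about $kL$. We can afford time $cL$ for each.

If such an instance has length $O(cL)$, we call the assumed algorithm. If it
is longer, it is repetitive at both scales $c$ and $k$. We then reduce it to
instances of small distance $d$. Up to a small error, all of these, over the
entire computation, lie in only $kE/d^2$ pairs of regions
(Section~\ref{sec:pre}). Within one pair there are only about $d^2$
essentially different instances (Section~\ref{sec:pattern}). A memoized
recursion therefore solves them all in time about $kE=k^{5/3}$
(Section~\ref{sec:query}).

\subsection{Parameters and notation}

Let $b=\Theta(n^\eta)$ be a power of two, and let $\delta>0$ be a small
constant chosen at the end. We assume that $n$ is sufficiently large and that
$\eps,\eta\le1$. Hidden constants may depend on $\alpha,\eta,\delta$, except
that in error terms such as $O(\delta c)$ they depend only on $\alpha$. The
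notation $\tO$ hides polylogarithmic factors in $n$. The notation $O^*$ hides
a power of $b$ with an \emph{absolute} constant exponent.

Strings are indexed from $0$, and $Z[i,j)$ is a \emph{fragment} of $Z$.
Positions outside a string hold a blank symbol that is not in the alphabet.
An alignment of $U$ with $V$ is a nondecreasing map $\phi$ with $\phi(0)=0$
and $\phi(|U|)=|V|$, in which position $i$ costs
$\ED(U[i],V[\phi(i),\phi(i+1)))$. Its \emph{diagonal} at $i$ is $\phi(i)-i$.
Over any fragment, the diagonal changes by at most the cost.

Let $\sd_p(Z)=\ED(Z[p,|Z|),Z[0,|Z|-p))$, and $\sd_p(Z)=0$ if $|Z|\le p$. We
use two standard facts and a direct consequence of the first.
\begin{description}
\item[(F1)] Removing equally many characters from the fronts of two strings,
or from their backs, does not increase their distance.
\item[(F2)] Moving an end of a fragment by $t$ changes any distance by at most
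$t$.
\item[(F3)] Passing to a fragment does not increase $\sd_p$, and
$\sd_p(Z')\le\sd_p(Z)+2\ED(Z,Z')$.
\end{description}

\paragraph{Hashing.}
As in~\cite{GRS20}, each string stores shared fingerprints of all its
fragments of power-of-two length. We sort them by length, fingerprint and
position. With high probability there are no collisions. In $\tO(1)$ time we
can then find the longest common prefix of two fragments, or the next
occurrence in either string of a fragment of power-of-two length. Hence the
algorithm of~\cite{LV88} computes the distance of two fragments, or reports
that it exceeds $c$, in $\tO(c^2)$ time.

\paragraph{Queries.}
A \emph{query} $(U,V,c)$ consists of blank-free fragments of $X$ and $Y$ and a
\emph{threshold} $c$, which is a power of two. An \emph{answer} is an integer
$D\ge\ED(U,V)$, or $\infty$. It has \emph{factor} $\beta$ if
$D\le\beta\ED(U,V)$ whenever $\ED(U,V)\le c$. It has \emph{rough factor}
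$\beta$ if the same holds with an extra additive term $O(\delta c)$. All our
factors are at most $\alpha+1$. If $|U|$ and $|V|$ differ by more than $c$, we
answer $\infty$ at once.

A procedure with rough factor $\beta$ gives one with factor $\beta+O(\delta)$.
Return $0$ if $U=V$. Otherwise return its least answer over the thresholds
$1,2,4,\dots,c$; the threshold in $[\ED(U,V),2\ED(U,V))$ gives the bound. We
apply this conversion to every procedure unless we say otherwise.

\subsection{Two basic reductions}

\begin{lemma}[Cutting]\label{lem:cut}
Suppose that $U$ is cut into at most $m$ parts. Then $(U,V,c)$ can be answered
with rough factor $\beta$ in $O(m^3)$ time, given factor-$\beta$ answers to
$O(m^2)$ queries of threshold $2c$ per part. The same holds with $U$ and $V$
exchanged.
\end{lemma}
\begin{proof}
Let $g=1+\lfloor\delta c/m\rfloor$. The candidates for an inner cut $i$ of $U$
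are the multiples of $g$ in $[0,|V|]$ within $2c$ of $i$. The outer ends
correspond to $0$ and $|V|$. Query each part against every fragment of $V$
delimited by candidates for its two ends. Use dynamic programming to find the
partition of $V$ with the least sum of answers. This sum is at least
$\ED(U,V)$.

If $\ED(U,V)\le c$, round the inner cuts of an optimal alignment down to
multiples of $g$. This preserves their order and increases the distance of
each part by at most $2\delta c/m$.
\end{proof}

\begin{lemma}[Coarse waves]\label{lem:wave}
Let $c'\le c$ be a power of two. Then $(U,V,c)$ can be answered with rough
factor $\beta$ in $\tO((c/c')^2)$ time, given factor-$\beta$ answers to
$\tO((c/c')^2)$ adaptively chosen queries of threshold $c'$.
\end{lemma}
\begin{proof}
Assume $U\ne V$. For a point $z=(i,j)$ of $[0,|U|]\times[0,|V|]$, let
$G(z)=\ED(U[0,i),V[0,j))$. The diagonal of $z$ is $j-i$. Let
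$g=1+\lfloor\delta c'\rfloor$. For multiples $h,\sigma$ of $g$ with
$0\le h\le O(c)$ and $|\sigma|\le c$, we keep the furthest point $F(h,\sigma)$
found on diagonal $\sigma$ that is certified to have $G\le h$. Initially
$F(0,0)=(0,0)$.

Process $h$ in increasing order. From $z=F(h,\sigma)$, try each positive
multiple $t=O(c')$ of $g$ and each diagonal $\sigma'$ of the table that meets
the rectangle and has $|\sigma'-\sigma|\le t$. Let $z_0$ be the point of
$\sigma'$ obtained by increasing one coordinate of $z$ by $|\sigma'-\sigma|$.
\begin{itemize}
\item If $z_0$ is outside the rectangle, take the last point of $\sigma'$. Its
$\ell_1$-distance from $z$ is $|\sigma'-\sigma|$.
\item Otherwise accept $z_0$, and accept a later point $z'$ of $\sigma'$ if
the query on the fragments between $z$ and $z'$ returns at most $t$. By binary
search, take an accepted point whose successor is rejected or does not exist.
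\end{itemize}
The point taken has $G\le h+t$, and we use it to update $F(h+t,\sigma')$.

To \emph{round} a point, decrease one coordinate by less than $g$ so that its
diagonal moves towards $0$ and becomes a multiple of $g$. We return $h+g-1$
for the least $h$ that reaches the rounding of $(|U|,|V|)$. By (F2) this is at
least $\ED(U,V)$.

Suppose $\ED(U,V)\le c$. Split an optimal edit sequence into at most $2c/c'$
pieces, of costs $a_\nu\in[1,\lceil c'/2\rceil]$. Let $z_\nu,z_{\nu+1}$ be the
rounded endpoints of piece $\nu$. Put $a'_\nu=a_\nu+2(g-1)\le c'$, and let
$t_\nu$ be the least multiple of $g$ that is at least
$\lfloor\beta a'_\nu\rfloor$. Assume that the table holds a point $z$ at or
beyond $z_\nu$ on the same diagonal. Consider the step from $z$ with budget
$t_\nu$ to the diagonal of $z_{\nu+1}$. Every $z'$ after $z_0$ and not beyond
$z_{\nu+1}$ satisfies $z_\nu\le z\le z'\le z_{\nu+1}$ coordinatewise. By (F1)
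and (F2), its query has distance at most $a'_\nu$, so $z'$ is accepted. The
step therefore ends at or beyond $z_{\nu+1}$. By induction, the answer is at
most $\sum_\nu t_\nu+g-1\le\beta\ED(U,V)+O(\delta c)$.
\end{proof}

In these reductions, and in that of Section~\ref{sec:split}, every generated
query consists of fragments of $U$ and $V$ whose starting positions, measured
within $U$ and $V$, differ by $O(c)$.

\section{Preprocessing Algorithm}\label{sec:pre}

We describe the preprocessing of $X$; that of $Y$ is the same. We use a result
of Charikar, Geri, Kim and Kuszmaul~\cite{CGKK18}, which builds
on~\cite{AKO10}. For fixed $\eta>0$ and strings of length at most $N$, their
randomized algorithm runs in $\tO(N^{1+\eta})$ time and finds an alignment
whose cost is at most $(\log N)^{O(1/\eta^2)}$ times the edit distance. By
repetition it succeeds with high probability in $n$. Let
$A=\operatorname{polylog}n$ bound this factor, and let $\Gamma$ be the least
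power of two with $\Gamma\ge6A\log n$.

For a power of two $c$, a string $Z$ is \emph{$c$-periodic} if $\sd_p(Z)\le c$
for some $p\in[\Gamma c,2\Gamma c]$. By (F3), its fragments are then
$c$-periodic too.

\subsection{Self-alignments}

\begin{lemma}[Self-alignments]\label{lem:self}
For each power of two $c=O(n)$, in $\tO(n^{1+\eta})$ time we can give every
position $x$ of $X$ a shift $s_c(x)\in[\Gamma c/2,3\Gamma c]$ and an integer
weight $w_c(x)\ge0$. Writing $w_c(Z)$ for the total weight of a fragment $Z$,
the following hold with high probability.
\begin{enumerate}
\item[(a)] $\ED(X[x,y),X[x-s,y-s))\le w_c(X[x,y))$ for $s=s_c(x)$.
\item[(b)] If $\sd_p(Z)\le c\log n$ for some $p\in[\Gamma c,2\Gamma c]$, then
$w_c(Z)\le15\Gamma c$.
\end{enumerate}
\end{lemma}
\begin{proof}
To test a fragment $Z$, run the aligner on $Z[p,|Z|)$ and $Z[0,|Z|-p)$ for
every multiple $p$ of $c$ in $[\Gamma c,2\Gamma c]$. Accept if some alignment
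costs at most $\Gamma c/2$, or if $|Z|\le2\Gamma c$. Rounding $p$ to a multiple
of $c$ changes $\sd_p$ by at most $2c$. So every fragment that satisfies the
hypothesis of (b) is accepted.

Cut $X$ into \emph{phrases} from left to right. By doubling and binary search,
find an accepted prefix of the remaining string that either exhausts it or is
rejected after adding one character. This takes $\tO(n^{1+\eta})$ time in
total. Every phrase but the last has length at least $2\Gamma c$.

Let $X[u,v)$ be a phrase accepted with shift $p$. Let $p'$ be the shift of the
previous phrase, with $p'=p$ for the first. Align $X[u,u+p)$ with $X[u-p',u)$
using substitutions and $|p-p'|$ insertions or deletions. Then follow the
accepted alignment of $X[u+p,v)$ with $X[u,v-p)$. These pieces, truncated at
the end of $X$, concatenate to one alignment $\phi$ of cost at most
$2.5\Gamma c$ per phrase.

Put $s_c(x)=x-\phi(x)$, which lies in the stated range. Let $w_c(x)$ be twice
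the cost of position $x$. Then (a) follows from (F2). By (F3), a fragment as
in (b) cannot contain a phrase together with the next character. It therefore
meets at most two phrases. Allowing for insertions at a phrase boundary, its
weight is at most $2\cdot3\cdot2.5\Gamma c$.
\end{proof}

We store the prefix sums of all weights.

\begin{corollary}\label{cor:pieces}
For $c\ge2$, a fragment $Z$ with $w_c(Z)\le15\Gamma c$ can be cut in $\tO(1)$
time into $O(\Gamma)$ pieces, each $c^\circ$-periodic for a known
$c^\circ\in\{c/2,c,2c\}$.
\end{corollary}
\begin{proof}
Cut greedily into single characters and pieces of weight at most $c/2$. Single
characters are periodic at every scale. By Lemma~\ref{lem:self}(a) and (F1),
every other piece has $\sd_s\le c/2$ for a known $s\in[\Gamma c/2,3\Gamma c]$.
\end{proof}

\subsection{Representatives}

An \emph{$r$-block} is an interval of positions $[jr,(j+1)r)$. The next lemma
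moves fragments, with little change to their content, into few blocks.

\begin{lemma}[Representatives]\label{lem:rep}
Let $K,L,E,c,r,d=O(n)$ be powers of two with
\[
K=\Theta(LE),\qquad c=O(E),\qquad dL=O(c),\qquad r>\delta d.
\]
Call $x$ \emph{good} if $X[x,x+cL)$ lies inside $X$ and is $c$-periodic. In
$\tO(n)$ time we can partition the positions of $X$ into intervals called
\emph{chunks}, all but the last of length at least $\Gamma K$, and tabulate a
map $\rep$ such that with high probability:
\begin{enumerate}
\item[(a)] Every fragment $X[x,x+r')$ with $r'\le r$ is within distance
$2\delta d$ of $X[\rep(x),\rep(x)+r')$.
\item[(b)] If $r>LE$, a $K$-periodic fragment meets $\tO(K)$ chunks, and
$\rep$ maps each chunk into $\tO(1)$ $r$-blocks.
\item[(c)] If $r\le LE$, a $K$-periodic fragment meets $\tO(L)$ chunks, and
$\rep$ maps the good positions of each chunk into $\tO(E/d)$ $r$-blocks.
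\end{enumerate}
\end{lemma}
\begin{proof}
We first define a \emph{walk} with scale $a$, budget $e$, length $\ell$ and
tolerance $\rho$.

\emph{Chunks.} Form the chunks from left to right. A chunk starts with a
\emph{base} of $3\Gamma a$ positions. It continues for as long as its
$w_a$-weight outside the base is at most $e$. A fragment of weight $w$ meets
at most $2+w/(e+1)$ chunks.

\emph{Marks.} Mark each position $x$ independently with probability
$\min\{1,Cw_a(x)\log n/\rho\}$, for a large constant $C$. If $\rho=0$, mark
every position of positive weight.

\emph{Steps.} Starting at $x$, repeatedly replace $x$ by $x-s_a(x)$. Stop when
$x$ is in a base or $[x,x+\ell)$ contains a mark. The walk stays in its chunk,
and one pass from left to right tabulates all the endpoints.

The walk has two properties.
\begin{enumerate}
\item[(W1)] If $\ell\le\Gamma a/2$ or $\rho=0$, a fragment of length at most
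$\ell$ changes by distance at most $\rho$ when its start is moved along the
walk.
\item[(W2)] For $\rho>0$, the endpoints in a chunk lie in $\tO(1+a/\ell)$
$\ell$-blocks meeting its base and $\tO(1+e/\rho)$ other $\ell$-blocks. For
$e=\rho=0$ there are $O(1)$ other blocks.
\end{enumerate}
For (W1), Lemma~\ref{lem:self}(a) bounds the change by the total weight of the
intervals $[x,x+\ell)$ from which a step is taken. If $\rho=0$, this weight is
zero. Otherwise the intervals along the trajectory are disjoint. The shortest
initial sequence of them with weight above $\rho$ then contains a mark, except
with probability at most $n^{-C}$. Take a union bound over $x$.

For (W2), an endpoint outside the base is within $\ell$ of the end of the
chunk, or of a mark in the chunk outside the base. By a Chernoff bound there
are $\tO(1+e/\rho)$ such marks, and there are none if $e=0$.

We now distinguish three cases. In each, the bound on the number of chunks
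holds because a $K$-periodic fragment has $w_K$-weight at most $15\Gamma K$.

\textbf{Case 1: $r>LE$.} Use the walk $(a,e,\ell,\rho)=(K,0,r,0)$.

\textbf{Case 2: $dL\le r\le LE$.} Use the walk $(K,E,r,\delta d)$. It has
$\tO(1+K/r+E/d)=\tO(E/d)$ blocks per chunk.

\textbf{Case 3: $r<dL$ and $r\le LE$.} Put $\ell=cL$. The \emph{fine} walk
$(K,E,r,\delta d)$ and the \emph{coarse} walk $(K,E,\ell,c)$ have the same
chunks and the same trajectories. Follow them until the first of the two
stops, say at $x'$.

If $x'$ is outside the base and $[x',x'+r)$ has a fine mark, set $\rep(x)=x'$.
By (W2), such endpoints occupy $\tO(E/d)$ $r$-blocks per chunk. Otherwise
continue from $x'$ with the \emph{local} walk $(c,c,r,\delta d)$, and let
$\rep(x)$ be its endpoint. We have $\ell=O(K)$ and $r=O(c)$, so (W1) applies
to all three walks. This proves (a).

It remains to count the local endpoints that come from good positions of one
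chunk. By (W2) for the coarse walk, their intermediate positions $x'$ lie in
$\tO(1+K/\ell+E/c)=\tO(E/c)$ $\ell$-blocks. Take the leftmost such $x'$ in one
$\ell$-block. The fragment $Z=X[x',x'+\ell)$ covers all the other intermediate
positions in that block. By (W1), $Z$ is within distance $c$ of a $c$-periodic
string. By (F3) and Lemma~\ref{lem:self}(b), $w_c(Z)\le15\Gamma c$. So $Z$
meets $\tO(1)$ chunks of the local walk. Each of them contributes
$\tO(1+c/r+c/d)=\tO(c/d)$ $r$-blocks. The total is
$\tO((E/c)(c/d))=\tO(E/d)$.
\end{proof}

We build these tables for all parameter tuples. There are polylogarithmically
many, so preprocessing takes $\tO(n^{1+\eta})$ time overall.

\section{Reduction to Periodic Queries}\label{sec:split}

A \emph{periodic query of scale $c$} has threshold at most $2c$, and its two
strings are $c_X$-periodic and $c_Y$-periodic for known $c_X,c_Y\in[c/2,2c]$.
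In this section we show that such queries suffice.

\begin{lemma}[Splitting]\label{lem:split}
A query of threshold $c$ can be answered with factor $\beta+O(\delta/\eta)$ in
$O^*(c)$ time, given factor-$\beta$ answers to adaptively chosen periodic
queries whose scales are at most $2c$ and sum to $O^*(c)$.
\end{lemma}

The algorithm is recursive. If $c\le b^2$ we use~\cite{LV88}. Otherwise put
$c'=c/b$. Call a fragment $F$ of $U$ \emph{loose} if $w_e(F)\le15\Gamma e$ for
some power of two $e\in[c',c]$, and \emph{rigid} otherwise. Fragments of loose
fragments are loose, so binary search finds the shortest rigid prefix or
suffix of any fragment. That prefix or suffix is a loose fragment plus one
character.

For $F=U[i,i')$, write $\Delta_\sigma(F)=\ED(F,V[i+\sigma,i'+\sigma))$.
Deleting the blanks from the second string leaves a distance between
$\Delta_\sigma(F)/2$ and $\Delta_\sigma(F)$. Hence one query of threshold $t$
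gives a \emph{$t$-test}, which accepts if $\Delta_\sigma(F)\le t$ and accepts
only if $\Delta_\sigma(F)=O(t)$. An alignment that enters $F$ on diagonal
$\sigma$ and costs $a$ on $F$ shows that
\begin{equation}\label{eq:delta}
\Delta_{\sigma'}(F)\le2a+2|\sigma-\sigma'|\qquad\text{for every }\sigma'.
\end{equation}

\begin{claim}\label{cl:rigid}
Let $F$ be rigid. If $\Delta_\sigma(F)$ and $\Delta_{\sigma'}(F)$ are $O(c')$
and $|\sigma-\sigma'|\le3c$, then $|\sigma-\sigma'|<\Gamma c'$.
\end{claim}
\begin{proof}
Let $p=|\sigma-\sigma'|$. The two fragments of $V$ are shifts of each other by
$p$. So (F1) and the triangle inequality give
$\sd_p(F)\le\Delta_\sigma(F)+\Delta_{\sigma'}(F)\le c'\log n$. If
$p\ge\Gamma c'$, then $p\in[\Gamma e,2\Gamma e]$ for a power of two
$e\in[c',c]$, and $F$ is loose by Lemma~\ref{lem:self}(b).
\end{proof}

\subsubsection*{A: Few loose fragments}

Suppose that a query has threshold $O(c)$ and that its first string consists
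of $O(b)$ loose fragments and single characters. We answer it without
recursion.

By Corollary~\ref{cor:pieces}, cut the first string into $O(b\Gamma)$ pieces,
each $e$-periodic for some $e\in[c'/2,2c]$. Apply Lemma~\ref{lem:cut}. Where
the threshold exceeds $e$, lower it to $e$ by Lemma~\ref{lem:wave}. This
leaves $O^*(1)$ queries $(Z,Z',t)$ in which $Z$ is $e$-periodic and $t\le e$.

If $\ED(Z,Z')\le t$, then $w_e(Z')\le15\Gamma e$ by (F3) and
Lemma~\ref{lem:self}(b) for $Y$. So we answer $\infty$ if this weight is
larger. Otherwise we cut $Z'$ by Corollary~\ref{cor:pieces} and apply
Lemma~\ref{lem:cut} to it. The resulting $O^*(1)$ queries are periodic, of
scale at most $2c$.

\subsubsection*{B: Segments}

For the analysis, suppose that $\ED(U,V)\le c$ and fix an optimal alignment
$\phi$. We cut $U$ into \emph{segments} from left to right so that $\phi$
costs more than $c'$ on every segment but the last.

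If the remaining string is loose, it is the last segment. Otherwise let $F$ be
its shortest rigid prefix. Using Step A, run the $4c'$-test on $F$ for every
multiple $\sigma$ of $c'$ in $[-c,c]$.
\begin{itemize}
\item If all tests reject, the next segment is $F$. By~\eqref{eq:delta},
$\phi$ costs more than $c'$ on it.
\item Otherwise fix an accepted $\sigma$. Run a binary search over the
extensions of $F$ to the right, using \emph{recursive} $4\Gamma c'$-tests on
diagonal $\sigma$ and treating $F$ as accepted. The next segment $S$ is either
the whole remaining string, if that is accepted, or a rejected extension one
character longer than an accepted one. Either way,
$\Delta_\sigma(S)=O(\Gamma c')$.

If $\phi$ costs at most $c'$ on $S$, then by Claim~\ref{cl:rigid} it enters
$F$ within $\Gamma c'$ of $\sigma$. By~\eqref{eq:delta}, $S$ is then not
rejected, so it is the last segment.
\end{itemize}
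If more than $b$ segments arise, then $\ED(U,V)>c$, and we stop and answer
$\infty$.

\subsubsection*{C: Heads, middles and tails}

Consider a segment $S$ with an accepted diagonal $\sigma$. Its \emph{head} is
the part obtained by taking the shortest rigid prefix $2b$ times in
succession. Its \emph{tail} is defined symmetrically, and the rest is its
\emph{middle}. If the head or tail does not exist, or if they overlap, then
$S$ consists of $O(b)$ loose fragments and single characters, and we leave it
whole.

\begin{claim}\label{cl:middle}
On the middle, $\phi$ costs $O(\Gamma c')$ and stays within $O(\Gamma c')$ of
diagonal $\sigma$.
\end{claim}
\begin{proof}
Let $\psi$ be an alignment that witnesses $\Delta_\sigma(S)=O(\Gamma c')$. It
stays within $O(\Gamma c')$ of $\sigma$. Among the $2b$ rigid fragments of the
head, $\phi$ costs more than $c'$ on fewer than $b$, and $\psi$ does so on
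$O(\Gamma)<b$. Apply~\eqref{eq:delta} and Claim~\ref{cl:rigid} to one of the
remaining fragments. At its start, $\phi$ is within $O(\Gamma c')$ of
$\sigma$. The same holds at some position of the tail.

Between these two positions $\phi$ is optimal. By (F1) and (F2), its cost
there is at most $\Delta_\sigma(S)+O(\Gamma c')=O(\Gamma c')$. This also
bounds the change in its diagonal.
\end{proof}

We have cut $U$ into at most $3b$ parts. Apply Lemma~\ref{lem:cut} with
$m=3b$. Step A answers the queries on all parts other than middles. For a
middle, we ask only the $O(\Gamma^2)$ queries with both ends within
$O(\Gamma c')$ of diagonal $\sigma$. We answer these recursively with
threshold $O(\Gamma c')$, and use $\infty$ for the others.

\paragraph{Approximation:}
The result is always an upper bound. The proof of Lemma~\ref{lem:cut} needs
accurate answers only along the rounding of $\phi$, and
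Claim~\ref{cl:middle} shows that these are among the queries we ask.
Thresholds shrink by a factor $\Omega(b/\Gamma)$, so there are $O(1/\eta)$
levels of recursion. Each adds $O(\delta)$ to the factor.

\paragraph{Complexity:}
A call of threshold $c$ makes recursive calls whose thresholds sum to
$\tO(b\cdot\Gamma c')=\tO(c)$. The depth is constant, so the thresholds of all
calls together sum to $\tO(c)$. Apart from recursion, a call of threshold $t$
takes $O^*(t)$ time and asks $O^*(1)$ periodic queries of scale at most $2t$.
This proves Lemma~\ref{lem:split}. \qed

\section{One Pattern at Many Positions}\label{sec:pattern}

In this section we show that a pattern can meet a text of comparable length in
only $\tO(d^2)$ essentially different ways, however long the two are.

\begin{lemma}[Keys]\label{lem:keys}
Let $S$ be a nonempty fragment of $X$, let $T$ be a fragment of $Y$ of length
$O(|S|)$, and let $d$ be a power of two. In $\tO(d^2)$ time we can build a
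function, evaluable in $\tO(1)$ time, that assigns to each fragment of $T$
either $\bot$ or one of $\tO(d^2)$ \emph{keys}. If $\ED(S,V)\le d$, then $V$
has a key, and every $V'$ with the same key satisfies
$\ED(S,V')\le\ED(S,V)+O(\delta d)$.
\end{lemma}

\subsection{Patterns close to a power}

Let $Q$ be a primitive string of length $q$, given by an occurrence of $Q^2$
in $X$. Let $Q^\infty$ be its two-way infinite repetition. A position of
$Q^\infty$ modulo $q$ is a \emph{phase}. By primitivity, $Q$ occurs in
$Q^\infty$ only at phase $0$. Let $\dist(Z)$ be the least distance from $Z$ to
a fragment of $Q^\infty$. Extending $Z$ by one character increases $\dist(Z)$
by $0$ or $1$. The following subroutine is from~\cite{CKW20}; we include a
proof for our setting.

\begin{claim}\label{cl:witness}
If $t\ge1$ and $|Z|\ge4q(2t+1)$, then in $\tO(t^2)$ time we can decide whether
$\dist(Z)\le t$ and, if so, list the edits of an optimal alignment.
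\end{claim}
\begin{proof}
Let $\hat Q$ be the prefix of $Q^2$ whose length is the power of two in
$[q,2q)$. In each of the first $2t+1$ disjoint windows of length $4q$ in $Z$,
report one occurrence of $\hat Q$ if there is one.

An alignment of cost at most $t$ costs zero on at least $t+1$ windows. Each of
these reports a position aligned to phase $0$, and such positions agree modulo
$q$ up to $\pm t$. Pick any report $y$ that agrees in this sense with at least
$t+1$ reports; if there is none, then $\dist(Z)>t$. One of those reports comes
from a window of cost zero. So the alignment starts within $2t$ of phase $-y$.

Run~\cite{LV88} against $Q^\infty$ with these $4t+1$ starting diagonals and a
free end. A longest common prefix with $Q^\infty$ needs only two ordinary
prefix queries: compare the first $q$ characters with a fragment of $Q^2$, and
then compare $Z$ with its own shift by $q$.
\end{proof}

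\begin{lemma}\label{lem:power}
There is an absolute constant $C$ with the following property. Let $S$ be a
fragment of $X$ with $|S|=m\ge Ceq$ and $\dist(S)\le2e$, where $e\ge1$. Let
$J$ be an interval of at most $m/4$ positions of $Y$. In $\tO(e^2)$ time we
can find $O(e^2)$ \emph{exceptional} intervals of length $O(e)$, and a
function with $O(1)$ keys, evaluable in $\tO(1)$ time. If $V$ starts in $J$
outside the exceptional intervals and $\ED(S,V)\le e$, then:
\begin{enumerate}
\item[(a)] $\dist(S)<2e$;
\item[(b)] $V$ has a key, and every $V'$ with the same key satisfies
$\ED(S,V')\le\ED(S,V)+O(\delta e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $V=Y[j,j')$ an \emph{occurrence} if $j\in J$ and $\ED(S,V)\le e$.

\emph{Aligning the text.}
Every occurrence has $\dist(V)\le3e$ and contains the \emph{core}
$Y[\max J,\min J+m-e)$, which has length at least $m/2$. If the core does not
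fit in $Y$ or has $\dist>3e$, there are no occurrences. Otherwise use binary
search and Claim~\ref{cl:witness} to find its longest left extension and its
longest right extension with $\dist\le3e$. Their union $R$ contains every
occurrence. Some window of length $2q$ in the core costs zero in both
alignments. We can join the two at an occurrence of $Q$ in that window, so
$\dist(R)\le6e$.

Compute an alignment $\phi$ of $R$ into $Q^\infty$, with position costs $\mu$
that sum to at most $6e$. For a fragment $Z=Y[y,y')$ of $R$, put
$Z^\circ=Q^\infty[\phi(y),\phi(y'))$, so that $\ED(Z,Z^\circ)\le\mu(Z)$.
Compute also an alignment $\psi$ of $S$ into $Q^\infty$ of cost at most $2e$.
Let $M$ consist of $0$, $m$ and the positions of $S$ with positive cost under
$\psi$.

\emph{Routing through $Q^\infty$.}
Fix an occurrence $V=Y[j,j')$ and an optimal alignment of $V$ with $S$. Cut it
at every pair $(y,i)$ where it matches $Y[y,y+q)=Q$ exactly to $S[i,i+q)$, and
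these two fragments cost zero under $\phi$ and $\psi$. By primitivity,
$\phi(y)\equiv\psi(i)\equiv0\pmod q$ at every cut. Among disjoint windows of
length $2q$ in $V$, only $O(e)$ are affected by an edit of one of the three
alignments, and every other window contains a cut. So there is at least one
cut, and all resulting pieces $(S_t,V_t)$ have length $O(eq)$. Going back from
a cut to the start shows that
\begin{equation}\label{eq:phase}
\phi(j)\text{ is within $9e$ of }\psi(0)\text{ modulo }q.
\end{equation}

If $S_t$ is an inner piece of cost zero under $\psi$, put $W_t=S_t$. Otherwise
put $W_t=V_t^\circ$. Every inner $W_t$ is a power of $Q$. Hence their
concatenation $W$, including the first and last pieces, is a fragment of
$Q^\infty$ from phase $\phi(j)$ to phase $\phi(j')$. The excess
$\ED(S_t,W_t)+\ED(W_t,V_t)-\ED(S_t,V_t)$ is zero in the first case and at most
$2\mu(V_t)$ in the second. In the second case, $V_t$ lies within $O(eq)$ of
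$j+i$ for some $i\in M$.

Define the \emph{load} of the $q$-block starting at $j_0$ to be the sum, over
$i\in M$, of the $\mu$-cost within $C'eq$ of $j_0+i$. Here $C'$ is a large
enough constant. If the block of $j$ has load at most $\delta e$, then
\begin{equation}\label{eq:route}
\ED(S,W)+\ED(W,V)\le\ED(S,V)+2\delta e.
\end{equation}

\emph{Exceptional intervals.}
There are $O(e^2)$ pairs of an element of $M$ and an edit of $\phi$. Each adds
one to the loads of $O(e)$ consecutive blocks. The loads thus sum to $O(e^3)$,
and $O(e^2)$ blocks have load above $\delta e$. A sweep lists them in
$\tO(e^2)$ time. Since $\phi(j)-j$ varies by at most $6e$, the positions of a
$q$-block that satisfy~\eqref{eq:phase} are covered by two known intervals of
length $O(e)$. In the listed blocks, declare these intervals exceptional.
Every occurrence that starts elsewhere satisfies~\eqref{eq:route}, which
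proves (a).

\emph{Keys.}
Let $g=1+\lfloor\delta e\rfloor$, and let $\mu(y^-)$ be the total cost of the
positions of $R$ before $y$. Consider a fragment $V=Y[j,j')$ of $R$ that
starts in $J$, satisfies~\eqref{eq:phase}, and has length within $e$ of $m$.
Its key is
\[
\Bigl(\lfloor\mu(j^-)/g\rfloor,\ \lfloor\mu(j'^{-})/g\rfloor,\
\lfloor(\phi(j)\bmod q)/g\rfloor,\ \lfloor|V|/g\rfloor\Bigr).
\]
There are $O(1)$ keys, and every occurrence has one.

Suppose that $V$ satisfies~\eqref{eq:route} and $V'$ has the same key. Let $Z$
be their overlap in $Y$, and write $V=P_1ZP_2$ and $V'=P'_1ZP'_2$. Each of the
four outer fragments has $\mu$-cost at most $\delta e$ and length at most
$m/4+2e$. We have $|W|\ge m-O(e)$, and $W$ starts and ends at the same phases
as $V^\circ$. So we can write $W=P_1^\circ\,W_*\,P_2^\circ$. By (F1),
\[
\ED(W_*,Z)\le\ED(W,P_1^\circ ZP_2^\circ)\le\ED(W,V)+2\delta e.
\]
Put $W'=(P'_1)^\circ\,W_*\,(P'_2)^\circ$. Then
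$\ED(W',V')\le\ED(W,V)+4\delta e$. Both $W$ and $W'$ are fragments of
$Q^\infty$, and their starting phases and their lengths differ by
$O(\delta e)$. Hence $\ED(W,W')=O(\delta e)$. The triangle inequality along
$S,W,W',V'$, together with~\eqref{eq:route}, proves (b).
\end{proof}

\subsection{General patterns}

\begin{proof}[Proof of Lemma~\ref{lem:keys}]
Let $m=|S|$ and $g=1+\lfloor\delta d\rfloor$. A fragment whose length is not
within $d$ of $m$ gets $\bot$. The \emph{plain key} of any other fragment $V$,
starting at $j$, is $(\lfloor j/g\rfloor,\lfloor|V|/g\rfloor)$. Plain keys
satisfy the required inequality by (F2), and an interval of $O(d)$ starting
positions uses $O(1)$ of them. This settles the case $m<8d$.

Otherwise build a binary tree of fragments. The root is $S$, with parameter
$2d$. A node $Z$ with parameter $e>1$ has two children with parameter $e/2$.
They are the first two disjoint fragments of $Z$ whose length is the largest
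power of two not above $|Z|/2$. The leaves have a common power-of-two length
$\lambda=\Theta(m/d)$, and a node with parameter $e$ has length at least
$e\lambda$. We classify the nodes from the bottom up, and for some of them we
list intervals of positions in $T$.
\begin{itemize}
\item A leaf is \emph{regular} if its shortest period is at most
$\lambda/(2C)$. Its \emph{root string} $Q$ is then its prefix of that length.
To test this, find the second occurrence of its first half and check the
resulting period with one prefix query. An irregular leaf has
$O(m/\lambda)=O(d)$ exact occurrences in $T$, which we list.
\item An inner node with no regular child is irregular.
\item For any other inner node $Z$, with parameter $e$, take the root string
$Q$ of a regular child. If $\dist(Z)\le2e$, then $Z$ is regular with root
string $Q$.

Otherwise $Z$ is irregular. The child has $\dist\le e$, so binary search
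extends it to a fragment $S'$ of $Z$ with $\dist(S')=2e$. We have
$|S'|\ge e\lambda/2\ge Ce|Q|$. Apply Lemma~\ref{lem:power} to $S'$ and to
$O(d/e)$ intervals $J$ that cover $T$, and list the exceptional intervals. By
part (a), every fragment of $T$ within distance $e$ of $S'$ starts in one of
them.
\end{itemize}
A node with parameter $e$ takes $\tO(de)$ time and lists $O(de)$ intervals.
There are $2d/e$ such nodes, so both totals are $\tO(d^2)$.

If the root is regular, apply Lemma~\ref{lem:power} to $S$ with $e=2d$, on
$O(1)$ disjoint intervals $J$ that cover $T$. Use plain keys for exceptional
starts. For the other starts, use the keys of that lemma, tagged with $J$.

If the root is irregular, consider an alignment of $S$ with a fragment $V$ of
cost at most $d$. Descend from the root for as long as both children are
irregular, each time choosing a child whose cost is below its parameter. We
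end at an irregular leaf that is matched exactly, or at a node whose fragment
$S'$ costs less than $e$. The image of that leaf or fragment starts in a
listed interval, which determines the start of $V$ up to $O(d)$. Thus $V$
starts in one of $\tO(d^2)$ known intervals of length $O(d)$. Use plain keys
there and $\bot$ elsewhere.
\end{proof}

\section{Query Algorithm}\label{sec:query}

It remains to answer periodic queries. We stop the assumed
$\alpha$-approximation after ten times its expected time bound, and take the
median of $O(\log n)$ runs. It then takes $\tO(N^\gamma)$ time and is correct
with high probability.

\begin{lemma}[Periodic queries]\label{lem:periodic}
A periodic query of scale $k$ can be answered with factor
$\alpha+O(\delta/\eta^2)$ in $O^*(k^{(4+\gamma)/3})$ time.
\end{lemma}

Let $U,V$ be the two strings, periodic at scales $K_X,K_Y\in[k/2,2k]$. Let $L$
be the largest power of two not above $k^{(2-\gamma)/3}$, and put $E=k/L$.

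\subsubsection*{A: Lowering the scale}

Lemma~\ref{lem:wave} reduces the query to $\tO(L^2)$ queries of threshold at
most $E$. Lemma~\ref{lem:split} reduces these to periodic queries whose scales
$c\le2E$ satisfy
\begin{equation}\label{eq:sum}
\textstyle\sum c=O^*(L^2E)=O^*(kL).
\end{equation}

\subsubsection*{B: Short and long queries}

Let $U',V'$ be the strings of one such query, of scale $c$. If $c\le L$,
use~\cite{LV88}. Otherwise, if $|U'|\le8cL$, use the $\alpha$-approximation.

In the remaining case, write $U'=U_1U_2$ with $|U_2|=8cL$ and apply
Lemma~\ref{lem:cut}. Answer the queries on $U_2$ with the
$\alpha$-approximation. By Lemma~\ref{lem:wave}, reduce the queries on $U_1$
to $\tO(cL)$ \emph{inner queries} of threshold at most $d_0$, a power of two
with $d_0=\Theta(\sqrt{c/L})$.

The fragments of an inner query are followed by at least $8cL-6c\ge2cL$
characters of $U'$ and of $V'$. So all their positions are good in the sense
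of Lemma~\ref{lem:rep}, for the scales $c_X,c_Y$ of $U',V'$.

\subsubsection*{C: Inner queries}

All inner queries that arise from $U,V$ share a collection of tables, stored
in balanced search trees. The following procedure gives a rough answer to an
inner query $(S,T,d)$, and we convert it as in Section~\ref{sec:tools}.
\begin{enumerate}
\item If $d\le b$, use~\cite{LV88}. If $|S|\le\delta d$, return
$\max\{|S|,|T|\}$.

\item Let $r$ be the least power of two that is at least $\max\{|S|,|T|\}$.
Since $|T|\le|S|+d$, we have $r=O(|S|)$. Let $x,y$ be the starts of $S,T$. Take
$\rep(x)$ from Lemma~\ref{lem:rep} with parameters $(K_X,L,E,c_X,r,d)$, and
$\rep(y)$ with parameters $(K_Y,L,E,c_Y,r,d)$. The \emph{image} of a fragment
of $S$ is the fragment of $X$ obtained by translating it by $\rep(x)-x$.
Images of fragments of $T$ are defined likewise.

\item Write $S=S_1S_2S_3$, where $|S_1|,|S_3|<r/b$ and the image $\hat S$ of
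$S_2$ starts and ends at multiples of $\lceil r/b\rceil$. Apply
Lemma~\ref{lem:cut} to these parts, without conversion. Answer the queries on
$S_1$ and $S_3$ recursively. Answer each query $(S_2,T_2,2d)$ by Steps 4
and~5.

\item Let $\hat T$ be the fragment of $Y$ of length $2r$, truncated at the end
of $Y$, that starts where the $r$-block of $\rep(y)$ starts. It contains the
image of $T_2$, and $|\hat S|=\Omega(r)$. If $(\hat S,\hat T,d)$ is new, build
the keys of Lemma~\ref{lem:keys} for $(\hat S,\hat T,16d)$ and create an empty
table indexed by them.

\item Find the key of the image of $T_2$. If it is $\bot$, answer $\infty$. If
its entry is empty, answer $(S_2,T_2,4d)$ by Lemma~\ref{lem:wave}, using
recursive inner queries of threshold at most $d/b$. Store the result, or
$\infty$ if the result exceeds $8d$. Finally, answer with the entry plus
$\lfloor C_0\delta d\rfloor$, for a large absolute constant $C_0$.
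\end{enumerate}
The recursive calls concern fragments of $S$ and $T$ themselves, not their
images, so their starting positions remain good.

A recursive call in Step 3 shortens the first string by a factor of at least
$\sqrt b$ and at most doubles the threshold. So there are $O(1/\eta)$ such
calls in a row, and they raise the threshold by at most a constant factor. A
table entry for threshold $d$ depends only on calls of threshold at most
$d/b$. Hence every chain of dependent answers has length $O(1/\eta^2)$, and
all thresholds are $O(d_0)$. In particular $dL=O(c)$, as Lemma~\ref{lem:rep}
requires, and $d^2=O(E)$.

\paragraph{Approximation:}
Step 1 has additive error at most $\delta d$. By Lemma~\ref{lem:rep}(a) and
(F1), each fragment is within distance $2\delta d$ of its image.

Consider two pairs $(S_2,T_2)$ that use the same table entry. If one of them
has distance at most $8d$, its image pair has distance at most $16d$. By
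Lemma~\ref{lem:keys}, the distance of the other pair is then larger by at most
$C_0\delta d$.

Apply this first to the pair that filled the entry. A finite entry is at most
$8d$ and bounds the distance of that pair, so Step 5 always returns an upper
bound. Apply it next to the current pair. If that pair has distance
$a\le2d$, it has a key, and the pair that filled the entry has distance at
most $a+C_0\delta d\le4d$. If the entry was computed with factor $\beta\le2$,
it is therefore finite and at most $\beta a+O(\delta d)$.

Only one of the three parts in Step 3 carries this additive error, so the
procedure loses $O(\delta)$ in the factor. By induction along the chains,
inner queries have factor $1+O(\delta/\eta^2)\le2$. Steps A and B then give
factor $\alpha+O(\delta/\eta^2)$.

\paragraph{Complexity:}
Fix $c_X,c_Y,r,d$, for which there are polylogarithmically many choices. We
count the pairs of $r$-blocks that contain $(\rep(x),\rep(y))$ in Step 2.

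Measured within $U$ and $V$, the positions $x$ and $y$ differ by $O(k)$, which
is less than the length of a chunk. So the chunk of $y$ is equal or adjacent
to the chunk of $Y$ at the relative position of $x$. Sweeping $x$ across $U$
shows that the number of pairs of chunks is at most a constant times the total
number of chunks that $U$ and $V$ meet. By Lemma~\ref{lem:rep}(b) and (c), the
number of pairs of blocks is
\[
\tO\bigl(k+L(E/d)^2\bigr)=\tO(kE/d^2).
\]
A pair of blocks determines $\hat T$ and leaves $O(b^2)$ choices for $\hat S$.
Each table takes $\tO(d^2)$ time to set up and has $\tO(d^2)$ entries. So the
total setup time and the total number of entries are $O^*(kE)$.

Each entry is filled once, with $\tO(b^2)$ inner queries. Apart from setting
up and filling tables, an inner query and its descendants through Step 3 take
$\tO(b^2)$ time. By~\eqref{eq:sum}, Step B makes $O^*(kL^2)$ inner queries,
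and its exact computations take $O^*(kL^2)$ time. Since $cL=O(k)$, its calls
to the $\alpha$-approximation take time
\[
\textstyle\sum\tO\bigl((cL)^\gamma\bigr)
=\tO(k^{\gamma-1}L)\cdot\sum c=O^*(L^2k^\gamma).
\]
The total is $O^*(k^2/L+L^2k^\gamma)=O^*(k^{(4+\gamma)/3})$. This proves
Lemma~\ref{lem:periodic}. \qed

\subsubsection*{Completing the proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:split}, the query $(X,Y,t)$ reduces to periodic queries
whose scales are at most $2t$ and sum to $O^*(t)$. By
Lemma~\ref{lem:periodic}, it is answered with factor $\alpha+O(\delta/\eta^2)$
in $O^*(t^{(4+\gamma)/3})$ time. Choose $\delta$ so that this factor is at
most $\alpha+\eps$.

Try $t=1,2,4,\dots$ and return the first answer $D\le t$. Then
$k\le D\le t$, so $D\le(\alpha+\eps)k$. The search stops as soon as
$t\ge(\alpha+\eps)k$.

The analysis relies on polynomially many events, concerning fingerprints, the
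aligner, the marks and the $\alpha$-approximation. Each fails with arbitrarily
small inverse-polynomial probability, so a union bound applies. The exponent
hidden in $O^*$ is absolute, so dividing $\eta$ by a suitable constant gives
the stated time bounds. \qed

\medskip
For Corollary~\ref{cor:main}, use~\cite{Ope26} with $\gamma$ arbitrarily close
to $1$ and rescale $\eps$ and $\eta$. If the search passes $t=n^{3/5}$, run
the algorithm of~\cite{Ope26} on $X$ and $Y$ directly.

\begin{thebibliography}{CGKK18}

\bibitem[AKO10]{AKO10}
A.~Andoni, R.~Krauthgamer, and K.~Onak.
Polylogarithmic approximation for edit distance and the asymmetric query
complexity. In \emph{FOCS}, 2010.

\bibitem[AN20]{AN20}
A.~Andoni and N.~S. Nosatzki.
Edit distance in near-linear time: it's a constant factor.
In \emph{FOCS}, 2020.

\bibitem[BCFN22]{BCFN22}
K.~Bringmann, A.~Cassis, N.~Fischer, and V.~Nakos.
Improved sublinear-time edit distance for preprocessed strings.
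In \emph{ICALP}, 2022. arXiv:2204.14137.

\bibitem[BCR20]{BCR20}
J.~Brakensiek, M.~Charikar, and A.~Rubinstein.
A simple sublinear algorithm for gap edit distance. arXiv:2007.14368, 2020.

\bibitem[CGKK18]{CGKK18}
M.~Charikar, O.~Geri, M.~P. Kim, and W.~Kuszmaul.
On estimating edit distance: alignment, dimension reduction, and embeddings.
In \emph{ICALP}, 2018.

\bibitem[CH02]{CH02}
R.~Cole and R.~Hariharan.
Approximate string matching: a simpler faster algorithm.
\emph{SIAM J. Comput.}, 31(6), 2002.

\bibitem[CKW20]{CKW20}
P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz.
Faster approximate pattern matching: a unified approach.
In \emph{FOCS}, 2020.

\bibitem[CKW22]{CKW22}
P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz.
Faster pattern matching under edit distance. In \emph{FOCS}, 2022.

\bibitem[CKW23]{CKW23}
A.~Cassis, T.~Kociumaka, and P.~Wellnitz.
Optimal algorithms for bounded weighted edit distance. In \emph{FOCS}, 2023.

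\bibitem[GK25]{GK25}
E.~Gorbachev and T.~Kociumaka.
Bounded edit distance: optimal static and dynamic algorithms for small integer
weights. In \emph{STOC}, 2025.

\bibitem[GKS19]{GKS19}
E.~Goldenberg, R.~Krauthgamer, and B.~Saha.
Sublinear algorithms for gap edit distance. In \emph{FOCS}, 2019.

\bibitem[GRS20]{GRS20}
E.~Goldenberg, A.~Rubinstein, and B.~Saha.
Does preprocessing help in fast sequence comparisons?
In \emph{STOC}, 2020. arXiv:2108.09115.

\bibitem[LV88]{LV88}
G.~M. Landau and U.~Vishkin.
Fast string matching with $k$ differences.
\emph{J. Comput. Syst. Sci.}, 37(1), 1988.

\bibitem[MR26]{MR26}
X.~Mao and A.~Rubinstein.
Approximation schemes for edit distance and LCS in quasi-strongly subquadratic
time. arXiv:2603.29702, 2026.

\bibitem[Ope26]{Ope26}
OpenAI.
An almost-linear approximation scheme for edit distance.
Preprint, \texttt{github.com/openai/math}, September 2026.

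\bibitem[OR07]{OR07}
R.~Ostrovsky and Y.~Rabani.
Low distortion embeddings for edit distance. \emph{J. ACM}, 54(5), 2007.

\end{thebibliography}

\end{document}
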